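\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\den}{den}

\keywords{D-finite power series, heights, rational functions}
\subjclass[2020]{Primary: 13F25, 12H05. Secondary: 11G50}

\begin{document}
\title[Heights of D-finite series]{Heights of D-finite series over a set of positive density: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bell, Nguyen, and Zannier on the Weil heights of the coefficients of a D-finite series $\sum a_nz^n$ over a number field. The proof yields more than the original statement: either $h(a_n)\gg n$ on a set of positive lower density, or $a_n$ is eventually a rational function of $n$ on each residue class modulo some integer. In particular, $h(a_n)=o(n)$ implies $h(a_n)=O(\log n)$.
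\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The absolute logarithmic Weil height $h$ records both the size and the denominator of an algebraic number. For a sequence governed by a recurrence, one expects only a few rates of growth of the height to be possible, with the slow rates reserved for sequences of a very special shape. We consider this for the coefficients of a power series over a number field $K\subset\C$ that is \emph{D-finite}, meaning that it is annihilated by a nonzero linear differential operator with coefficients in $K[z]$.

Following work of van der Poorten--Shparlinski \cite{vdPS96} and Bell--Chen \cite{BC17}, Bell, Nguyen, and Zannier \cite{BNZ20} proved that a D-finite series $\sum a_nz^n$ with $h(a_n)=o(\log n)$ is rational. Related gaps have since been found in arithmetic dynamics \cite{BHS20} and for Mahler functions \cite{ABS23}. Our subject is the main theorem of the sequel \cite{BNZ23}, which bounds $h(a_n)$ from below for a positive proportion of the indices $n$.

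We write $\den(\alpha)$ for the least positive integer whose product with $\alpha$ is an algebraic integer. The upper and lower densities of a set $S$ of nonnegative integers are the limit superior and the limit inferior of $|S\cap[0,N)|/N$. We write $u_n\gg v_n$ on $S$ if $u_n\geq cv_n$ for some $c>0$ and all $n\in S$.

\begin{theorem}[{\cite[Theorem~1.1]{BNZ23}}]\label{thm:main}
Suppose that $f(z)=\sum_{n\geq0}a_nz^n\in K[[z]]$ is D-finite, with radius of convergence $r$.
\begin{itemize}
\item[(a)] Assume that $r$ is $0$ or $\infty$ and that $f$ is not a polynomial. Then $h(a_n)=O(n\log n)$, while $h(a_n)\gg n\log n$ on a set of positive upper density.
\item[(b)] Assume that $0<r<\infty$. Then $f$ has at least one of these properties:
\begin{itemize}
\item[(i)] on some set of positive upper density, $h(a_n)\gg n$;
\item[(ii)] on some set of positive upper density, $\den(a_n)\gg n$, and consequently $h(a_n)>[K:\Q]^{-1}\log n+O(1)$;
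\item[(iii)] $(1-z^M)^Nf(z)$ is a polynomial for some positive integers $M$ and $N$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
Call $(a_n)$ \emph{quasi-rational} if there are an integer $M\geq1$ and rational functions $R_j\in K(x)$, indexed by $j\in\Z/M\Z$, such that $a_n=R_j(n)$ for all large $n\equiv j\pmod M$. We obtain part (b) from a stronger statement, Theorem~\ref{thm:stronger}: unless $(a_n)$ is quasi-rational, $h(a_n)\gg n$ on a set of positive \emph{lower} density. The closest earlier results that we know are linear lower bounds for certain classes of hypergeometric sequences \cite{KKL+25}, and the rationality of $f$ when $h(a_n)=o(n)$ and the least common denominator of $a_0,\ldots,a_n$ is $e^{o(n)}$ \cite{BCNZ24}.
\end{remark}

The stronger statement settles two problems raised in \cite[\S4]{BNZ23}, namely Question~4.2 and statement (iii$'$) there.

\begin{corollary}\label{cor:questions}
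Suppose that $\sum a_nz^n\in K[[z]]$ is D-finite.
\begin{itemize}
\item[(a)] Unless $(a_n)$ is eventually periodic, $h(a_n)>\log n+O(1)$ on a set of positive lower density.
\item[(b)] If $h(a_n)=o(n)$, then $h(a_n)=O(\log n)$.
\end{itemize}
\end{corollary}

The only previous proof of Theorem~\ref{thm:main} known to us is the one in \cite{BNZ23}, whose method is developed further in \cite{BGNS23}. It uses Hankel determinants, P\'olya's inequality, estimates for rational approximations to D-finite series, the Prime Number Theorem, Fabry's gap theorem, the theory of Gevrey orders, and a consequence of the Subspace Theorem. We use none of these. Our tools are the pigeonhole principle, Cauchy's formula, and the continuation of solutions of a linear differential equation over simply connected domains without singular points.

One idea of \cite{BNZ23} remains essential: we replace $a_n$ by $P(n)a_n$, where $P$ is an integer combination of binomial coefficients. In that paper $P$ vanishes at the exceptional indices, and the other denominators are cleared by their least common multiple. Here $P$ clears all the denominators by itself. We then test $P(n)a_n$ against the powers of one polynomial, $x^M(x^M-1)$, and find that it is a polynomial on each residue class in a long interval. The recurrence extends this identity to all large $n$.

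Several other ingredients are classical. Proving that integer finite differences vanish because they are small goes back to P\'olya \cite{Pol15}; for integer polynomials that are small on a given compact set, and their role in such problems, see Fekete \cite{Fek23} and Robinson \cite{Rob68,Rob71}. The argument about poles in Lemma~\ref{lem:extend} is familiar from the study of rational solutions of recurrences \cite{Abr89}. Lemma~\ref{lem:growth} is a result of Poincar\'e--Perron type, for which we include a direct proof.

In \S\ref{sec:prelim} we recall two height inequalities and prove three lemmas on D-finite series. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:questions} occupy \S\ref{sec:proof}, and \S\ref{sec:conclude} describes what they leave open.

\section{Preliminary results}\label{sec:prelim}

\subsection{Heights}
Put $\kappa=[K:\Q]$, let $\sigma$ range over the embeddings of $K$ in $\C$, and write $\log^+t=\log\max(1,t)$. The definition of the height and the product formula (see \cite[Chapter~1]{BG06}) give, for nonzero $\alpha\in K$,
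\begin{align}
\max\Bigl\{\log\den(\alpha),\ \max_\sigma\bigl|\log|\sigma\alpha|\bigr|\Bigr\}&\leq\kappa h(\alpha),\label{eq:lower}\\
h(\alpha)&\leq\log\den(\alpha)+\max_\sigma\log^+|\sigma\alpha|.\label{eq:upper}
\end{align}
Fix an integral basis $\beta_1,\ldots,\beta_\kappa$ of $K$. Each coordinate $b\in\Q$ of $\alpha\in K$ in this basis is a fixed linear combination of the numbers $\sigma\alpha$, and $\den(\alpha)b\in\Z$. Hence \eqref{eq:upper} for $b$ and \eqref{eq:lower} for $\alpha$ give
\begin{equation}\label{eq:coordinate}
h(b)\leq2\kappa h(\alpha)+O(1).
\end{equation}

\subsection{Recurrences}\label{subsec:rec}
Let $f=\sum a_nz^n\in K[[z]]$ be D-finite. Its derivatives span a space of finite dimension over $K(z)$, and so also over $\Q(z)$. Thus $f$ is annihilated by a nonzero differential operator with coefficients in $\Z[z]$. If we write $f=\sum_\ell\beta_\ell f_\ell$ with $f_\ell\in\Q[[z]]$, then the same operator annihilates each \emph{coordinate series} $f_\ell$. Comparing coefficients in the differential equation gives $p_0,\ldots,p_d\in\Z[x]$ and $n_0\geq0$ such that
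\begin{equation}\label{eq:rec}
\sum_{i=0}^dp_i(n)a_{n+i}=0\quad\text{and}\quad p_0(n)p_d(n)\neq0\qquad\text{for all }n\geq n_0.
\end{equation}
In particular, any $d$ consecutive terms with indices at least $n_0$ determine all later terms. We keep this notation for the rest of the section, and we put $\delta=\max_i\deg p_i$.

An infinite set of nonnegative integers is \emph{syndetic} if the gaps between its consecutive elements are bounded. Such a set has positive lower density.

\begin{lemma}\label{lem:growth}
Let $r$ be the radius of convergence of $f$.
\begin{itemize}
\item[(a)] If $r<1$, there is $\rho>1$ such that $|a_n|\gg\rho^n$ on a syndetic set.
\item[(b)] If $r=0$, there is $\gamma>0$ such that $|a_n|\gg n!^{\gamma}$ on a syndetic set.
\item[(c)] If $r=\infty$, there is $\gamma>0$ such that $a_n=O(n!^{-\gamma})$.
\end{itemize}
\end{lemma}

\begin{proof}
All three parts come from one maximum principle. Dividing \eqref{eq:rec} by $n^\delta$, we obtain a nonzero polynomial $\chi(x)=\sum_i\chi_ix^i$ such that
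\[
\sum_{i=0}^d\chi_ia_{n+i}=O\Bigl(\frac1n\sum_{i=0}^d|a_{n+i}|\Bigr).
\]
Let $\rho>0$ be such that $\chi$ has no zero of modulus $\rho$. The Laurent series of $1/\chi$ on $|x|=\rho$ converges absolutely, so a long enough truncation $\tau(x)=\sum_j\tau_jx^j$ satisfies
\[
1-\tau(x)\chi(x)=\sum_i\lambda_ix^i\qquad\text{with}\qquad\sum_i|\lambda_i|\rho^i\leq\frac14.
\]
Multiply the relation at the index $n+j$ by $\tau_j$ and sum over $j$. This gives constants $C>0$ and $L\geq1$ such that, for all large $n$,
\begin{equation}\label{eq:sub}
|a_n|\leq\sum_{|i|\leq L}\Bigl(|\lambda_i|+\frac Cn\Bigr)|a_{n+i}|.
\end{equation}
We compare $|a_n|$ with positive sequences $(w_n)$ that satisfy
\begin{equation}\label{eq:super}
\sum_{|i|\leq L}\Bigl(|\lambda_i|+\frac Cn\Bigr)w_{n+i}\leq\frac{w_n}2.
\end{equation}
For large $n$, this holds with $w_n=\rho^n$. Put $\gamma=1/(2L)$. If $\rho$ exceeds the moduli of all zeros of $\chi$, then we have expanded $1/\chi$ at $\infty$, so $\lambda_i=0$ for $i>0$. In that case $w_n=\rho^nn!^\gamma$ also satisfies \eqref{eq:super} for large $n$, because $w_{n+i}/w_n$ is at most $\rho^i$ for $i\leq0$ and is $O(\sqrt n)$ for $|i|\leq L$. Symmetrically, if $\rho$ is less than the moduli of all nonzero zeros of $\chi$, then $\lambda_i=0$ for $i<0$, and $w_n=\rho^nn!^{-\gamma}$ satisfies \eqref{eq:super} for large $n$.

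Choose $n_1\geq L$ so that, for $n\geq n_1$, we have \eqref{eq:sub}, and also \eqref{eq:super} for those of the above sequences that apply to our $\rho$. Let $w$ be a positive linear combination of these sequences such that $|a_n|\leq w_n$ for $n<n_1$. We claim that
\[
X=\{n:\ |a_n|>w_n\}\quad\text{is empty or syndetic.}
\]
Indeed, if $n\in X$ then $n\geq n_1$, so \eqref{eq:sub} and \eqref{eq:super} give an index $n'$ with $|n'-n|\leq L$ and $|a_{n'}|/w_{n'}\geq2|a_n|/w_n$. Repeating this step produces infinitely many distinct elements of $X$, each within $L$ of the one before. The claim follows.

In each case below, we first take $B$ so large that $|a_n|\leq w_n$ for $n<n_1$, whatever the value of $t>0$.

For (a), take $\rho>1$ with $\rho r<1$, avoiding the moduli of the zeros of $\chi$, and put $w_n=B\rho^n$. Since $a_n/\rho^n$ is unbounded, $X$ is nonempty, hence syndetic.

For (b), take $\rho>1$ large and put $w_n=\rho^n(B+t\,n!^\gamma)$. Some $n$ satisfies $|a_n|>B\rho^n$, so for small $t>0$ the set $X$ is nonempty, hence syndetic.

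For (c), take $\rho<1$ small and put $w_n=\rho^n(B\,n!^{-\gamma}+t)$. Since $a_n/\rho^n\to0$, the set $X$ is finite, hence empty, for every $t>0$. Now let $t\to0$.
\end{proof}

The next lemma says that quasi-rationality can be detected on a finite interval. Subscripts of $U$, $R$, and $W$ are read modulo $M$.

\begin{lemma}\label{lem:extend}
For each $M\geq1$ there is an integer $B\geq1$ with the following property. Let $m\geq1$, and let $P\neq0$ and $U_0,\ldots,U_{M-1}$ be polynomials of degree less than $m$. If $P(n)a_n=U_n(n)$ for all $n$ in a set $I$ of $Bm$ consecutive nonnegative integers, then $a_n=U_n(n)/P(n)$ for all large $n$.
\end{lemma}

\begin{proof}
Put $R_j=U_j/P$ and
\[
W_j(x)=\sum_{i=0}^dp_i(x)R_{j+i}(x+i).
\]
Then $W_j(x)P(x)P(x+1)\cdots P(x+d)$ is a polynomial of degree at most $\delta+(d+1)m$. Call $n\geq n_0$ \emph{good} if $n,\ldots,n+d$ lie in $I$ and are not zeros of $P$. All but at most $n_0+d+(d+1)m$ elements of $I$ are good, and \eqref{eq:rec} gives $W_n(n)=0$ for each good $n$. If $B$ is large in terms of $M$, $n_0$, $d$, and $\delta$, then every residue class modulo $M$ contains more than $\delta+(d+1)m$ good integers. Hence every $W_j$ is identically zero.

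Suppose that some integer $n\geq n_0$ is a pole of $R_n$. Such integers are zeros of $P$, so we may take the largest one. As $p_0(n)\neq0$, exactly one term of $W_n(x)$ has a pole at $x=n$, which contradicts $W_n=0$. Thus the sequence $(R_n(n))_{n\geq n_0}$ is well defined and satisfies \eqref{eq:rec}. It agrees with $(a_n)$ at the $d+1$ consecutive indices starting at any good integer, and therefore at all later indices.
\end{proof}

\subsection{A small linear form}
Given a polynomial $P$, define a linear form $\Lambda_P$ on $\C[x]$ by
\[
\Lambda_P(x^n)=P(n)a_n\qquad(n\geq0).
\]
For $k\geq1$, let $\mathcal P_k$ be the set of polynomials $\sum_{i=0}^{k-1}c_i\binom xi$ with $c_i\in\Z$ and $|c_i|<2^k$.

\begin{lemma}\label{lem:small}
Suppose that $f$ converges in the open unit disk. Then there are integers $M,A\geq1$ such that, with $Q(x)=x^M(x^M-1)$, we have
\[
|\Lambda_P(x^jQ^m)|<1
\]
whenever $k\geq1$, $P\in\mathcal P_k$, $0\leq j<2M$, and $m\geq Ak$.
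\end{lemma}

\begin{proof}
Choose a finite nonempty subset $\Omega$ of the unit circle such that the rays $[0,\infty)\omega^{-1}$, for $\omega\in\Omega$, contain all finite singular points of a differential equation for $f$. The open sectors between these rays are simply connected, so $f$ continues analytically into each of them. Thus $f$ is analytic outside the half-lines $[1,\infty)\omega^{-1}$, and $g(x)=f(1/x)/x$ is analytic outside the star
\[
E=\bigcup_{\omega\in\Omega}[0,1]\,\omega.
\]
Dirichlet's simultaneous approximation theorem provides $M\geq1$ with $|\omega^M-1|<1/4$ for all $\omega\in\Omega$. For $x\in[0,1]\,\omega$ and $u=|x|^M$, we get
\[
|Q(x)|=u\,|u\omega^M-1|\leq u(1-u)+|\omega^M-1|<\frac12.
\]
Let $\Gamma$ be a contour that winds once around $E$, so close to $E$ that $|Q|<1/2$ on $\Gamma$. By compactness, there is $\eta\in(0,1)$ such that $|Q((1+t)x)|\leq1/2$ for $x\in\Gamma$ and complex $t$ with $|t|\leq\eta$. Deforming $\Gamma$ to a large circle shows that $a_n=\frac1{2\pi\mathrm i}\int_\Gamma x^ng(x)\,dx$.

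For $F\in\C[x]$, write $F((1+t)x)=\sum_iF_i(x)t^i$. If $P=\sum_{i<k}c_i\binom xi$, then
\[
\Lambda_P(F)=\sum_{i<k}\frac{c_i}{2\pi\mathrm i}\int_\Gamma F_i(x)g(x)\,dx,
\]
since both sides are linear in $F$, and $F_i=\binom nix^n$ when $F=x^n$. For $F=x^jQ^m$ with $0\leq j<2M$, Cauchy's estimate on the circle $|t|=\eta$ gives $F_i(x)=O(\eta^{-i}2^{-m})$ on $\Gamma$. Hence, for $P\in\mathcal P_k$,
\[
|\Lambda_P(x^jQ^m)|\leq Ck(2/\eta)^k2^{-m},
\]
where $C$ is independent of $k$, $P$, $j$, and $m$. For a large enough $A$, this is less than $1$ whenever $k\geq1$ and $m\geq Ak$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The auxiliary polynomial comes from a count of residues modulo $1$.

\begin{lemma}\label{lem:pigeonhole}
Let $1\leq k\leq N$ be integers and let $0<\epsilon\leq k^2/(4N^2)$. Suppose that $a_0,\ldots,a_{N-1}\in\Q$, and that at most $\epsilon N$ of them have denominator greater than $e^{\epsilon N}$. Then there is a nonzero $P\in\mathcal P_k$ such that $P(n)a_n\in\Z$ for $0\leq n<N$.
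\end{lemma}

\begin{proof}
To each of the $2^{k^2}$ polynomials $P=\sum_{i<k}c_i\binom xi$ with integers $0\leq c_i<2^k$, attach the vector
\[
\bigl(P(n)a_n\bmod1\bigr)_{0\leq n<N}\in(\Q/\Z)^N.
\]
Here $P(n)$ is an integer with $0\leq P(n)<2^{k+n}\leq4^N$. So the $n$th entry takes at most $\min\{\den(a_n),4^N\}$ values, and the number of vectors is at most
\[
(e^{\epsilon N})^N(4^N)^{\epsilon N}<16^{\epsilon N^2}\leq2^{k^2}.
\]
Two of the polynomials therefore have the same vector, and we take their difference.
\end{proof}

\begin{proposition}\label{prop:den}
Let $f=\sum a_nz^n\in\Q[[z]]$ be D-finite and convergent in the open unit disk. If $(a_n)$ is not quasi-rational, then there is $\epsilon>0$ such that, for every large $N$, more than $\epsilon N$ of the indices $n<N$ satisfy $\den(a_n)>e^{\epsilon N}$.
\end{proposition}

\begin{proof}
Take $M$, $A$, and $Q$ from Lemma~\ref{lem:small}, and then $B$ from Lemma~\ref{lem:extend}. Put $T=(M+B)A$ and $\epsilon=1/(16T^2)$. Suppose that the conclusion fails for some $N\geq T$. Let $k=\lfloor N/T\rfloor$ and $m=Ak$, so that
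\[
k\geq N/(2T)\qquad\text{and}\qquad N\geq(M+B)m.
\]
Lemma~\ref{lem:pigeonhole} gives a nonzero $P\in\mathcal P_k$ such that $\Lambda_P$ takes integer values on the polynomials in $\Z[x]$ of degree less than $N$. By Lemma~\ref{lem:small}, it follows that $\Lambda_P$ vanishes on all the polynomials
\[
x^jQ^\ell\qquad(0\leq j<2M,\quad \ell\geq m,\quad j+2M\ell<N).
\]
There is one of these of each degree from $2Mm$ to $N-1$, so they span the space of multiples of $Q^m$ of degree less than $N$. For $Mm\leq n<N-Mm$, this space contains $x^n(x^M-1)^m$, and so
\[
\sum_{i=0}^m(-1)^{m-i}\binom miP(n+iM)\,a_{n+iM}=0.
\]
In other words, the $m$th differences of $P(n)a_n$ vanish along each residue class modulo $M$ in the interval $[Mm,N)$. On each such class, $P(n)a_n$ is therefore given by a polynomial in $\Q[x]$ of degree less than $m$. The interval contains at least $Bm$ integers, and $\deg P<k\leq m$. By Lemma~\ref{lem:extend}, $(a_n)$ is quasi-rational, a contradiction.
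\end{proof}

\begin{theorem}\label{thm:stronger}
Let $f=\sum a_nz^n\in K[[z]]$ be D-finite. Then either $(a_n)$ is quasi-rational, or $h(a_n)\gg n$ on a set of positive lower density.
\end{theorem}

\begin{proof}
Suppose that $(a_n)$ is not quasi-rational. Linear combinations of quasi-rational sequences are quasi-rational, so $f$ has a coordinate series $\sum b_nz^n\in\Q[[z]]$ for which $(b_n)$ is not quasi-rational. This series is D-finite by \S\ref{subsec:rec}. By \eqref{eq:coordinate}, it is enough to show that $h(b_n)\gg n$ on a set of positive lower density. If $\sum b_nz^n$ has radius of convergence less than $1$, this follows from Lemma~\ref{lem:growth}(a) and \eqref{eq:lower}. Otherwise it follows from Proposition~\ref{prop:den} and \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By induction from \eqref{eq:rec}, $\den(a_n)$ divides $c\prod_{\ell=n_0}^np_d(\ell)$ for a fixed integer $c\geq1$. Each conjugate sequence $(\sigma a_n)$ also satisfies \eqref{eq:rec}, so each of its terms is at most $n^{O(1)}$ times the largest earlier one in modulus. Thus $\log\den(a_n)$ and $\log^+|\sigma a_n|$ are $O(n\log n)$, and \eqref{eq:upper} gives $h(a_n)=O(n\log n)$.

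If $r=0$, the lower bound follows from Lemma~\ref{lem:growth}(b) and \eqref{eq:lower}. Suppose that $r=\infty$. As $f$ is not a polynomial, $a_n$ cannot vanish at $d$ consecutive indices beyond $n_0$, so $\{n:a_n\neq0\}$ is syndetic. For large $n$ in this set, Lemma~\ref{lem:growth}(c) and \eqref{eq:lower} give $h(a_n)\gg n\log n$.

(b) Assume that (i) fails. By Theorem~\ref{thm:stronger}, there are $M\geq1$ and $R_j\in K(x)$ with $a_n=R_j(n)$ for all large $n\equiv j\pmod M$. If all the $R_j$ are polynomials, then (iii) holds for any positive integer $N$ exceeding their degrees.

Otherwise, fix $j$ such that $R_j$ is not a polynomial, and write $R_j=\sum_\ell\beta_\ell R_{j,\ell}$ with $R_{j,\ell}\in\Q(x)$. Some $R_{j,\ell}$ is not a polynomial. For a suitable integer $c\geq1$ we then have $cR_{j,\ell}=G+H$, where $G\in\Z[x]$ and $H$ is a nonzero rational function vanishing at infinity. For large $n\equiv j\pmod M$, the number
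\[
\den(a_n)H(n)=c\den(a_n)R_{j,\ell}(n)-\den(a_n)G(n)
\]
is a nonzero integer, because $R_{j,\ell}(n)$ is a coordinate of $a_n$. Since $H(n)=O(1/n)$, we get $\den(a_n)\gg n$ on this progression. Together with \eqref{eq:lower}, this is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
If $h(a_n)\gg n$ on a set of positive lower density, then (a) is clear and the hypothesis of (b) fails. So by Theorem~\ref{thm:stronger} we may assume that $(a_n)$ is quasi-rational, given by rational functions $R_j$. We have $h(R_j(n))=(\deg R_j)\log n+O(1)$, where $\deg R_j$ is the degree of $R_j$ as a map of the projective line \cite[Theorem~B.2.5]{HS00}. This gives (b). It also gives (a), since $(a_n)$ is eventually periodic when all the $R_j$ are constant.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Every set produced in the proof of Theorem~\ref{thm:main} has positive lower density, so ``upper'' may be replaced by ``lower'' throughout that theorem. For part (b)(ii) this refinement is noted in \cite{BNZ23}. The series $1/(1-2z^L)$, with $L$ large, show that both the density and the implied constant in Theorem~\ref{thm:stronger} must depend on $f$.

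Bell, Nguyen, and Zannier \cite[Question~4.3]{BNZ23} ask whether $h(a_n)$ always has one of the four orders of growth $1$, $\log n$, $n$, and $n\log n$, with the upper bound valid for all $n$ and the lower bound valid on a set of positive upper density. Theorem~\ref{thm:stronger} shows that the first two are the only possibilities below linear growth. What is left of their question is the following, which our argument does not address.

\begin{question}
Suppose that $\sum a_nz^n\in K[[z]]$ is D-finite and that $h(a_n)/n$ is unbounded. Must $h(a_n)\gg n\log n$ on a set of positive upper density?
\end{question}

\end{document}
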